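\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\chimax}{\chi_{\max}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Short Proofs for Matroid-Intersection Coloring\\
with an Application to Rota's Basis Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In matroid-intersection coloring, the $n$ elements shared by $k$ matroids must be
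split into few sets, each independent in every matroid. Let $\chimax$ be the largest
number of colors needed by one of the matroids alone. Arndt, Moseley, Pruhs, Swamy and
Zlatin showed how to find a $k(k-1)\chimax$-coloring in polynomial time. For $k=2$ they
also gave a randomized algorithm using $(1+\eps)\chimax$ colors when
$\chimax\ge C\eps^{-5}\log n$.

We give short, self-contained proofs of both theorems, with stronger conclusions. For the
first, we color elements greedily while the linear program is being rounded. This removes
flexible decompositions, conflict graphs and Brooks' theorem from the argument, and
lowers the factor to $(k-1)^2+1$.

For the second, a dimension count replaces swap rounding and all probabilistic estimates.
The algorithm is deterministic and uses $\chimax+O(\chimax^{2/3})$ colors, whatever the
value of $n$. In particular, every rank-$r$ instance of Rota's Basis Conjecture can be
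efficiently covered by $r+O(r^{2/3})$ rainbow independent sets.
\end{abstract}

\section{Introduction}

Many partitioning problems, such as edge-coloring a bipartite graph or decomposing a graph
into forests, ask for parts that obey a few matroid constraints. Their common
generalization is \emph{$k$-matroid-intersection coloring}. The input consists of loopless
matroids $M_1,\dots,M_k$ on one $n$-element set $U$, given by independence or rank oracles.
A \emph{$q$-coloring} is a partition of $U$ into at most $q$ sets that are independent in
every $M_i$, and we want $q$ to be small.

For one matroid $M$, the optimum $\chi(M)$ can be computed efficiently~\cite{Edmonds}, but
the problem is already hard for two~\cite{BS}. Guarantees are therefore measured against
the lower bound $\chimax=\max_i\chi(M_i)$. Topological arguments, which do not give
efficient algorithms, show that $2\chimax$ colors suffice for two matroids~\cite{AB} (see
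also~\cite{BG}) and that $(2k-1)\chimax$ colors suffice for $k$ matroids~\cite{ABGK}.

Arndt, Moseley, Pruhs, Swamy and Zlatin~\cite{AMPSZ} obtained the first efficient
algorithms for general matroids with ratios independent of $n$. The purpose of this paper
is to simplify the proofs of their two main theorems.

\begin{itemize}[leftmargin=*]
\item \textbf{Coloring $k$ matroids.} Their first theorem applies to every instance.

\begin{theorem}[{\cite[Theorem 1.4]{AMPSZ}}]\label{old-k}
For $k\ge2$, a $k(k-1)\chimax$-coloring can be found in polynomial time. In particular,
two matroids can be efficiently colored with $2\chimax$ colors.
\end{theorem}

The proof starts from the rounding algorithm of Linhares, Olver, Swamy and
Zenklusen~\cite{LOSZ}, whose analysis it cites. It extracts a ``flexible decomposition''
from a run of that algorithm and encodes the decomposition in a conflict graph. It then
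excludes large cliques and applies Brooks' theorem, treating $k=2$ separately. We know of
no other proof. The later randomized $O(k)$-approximation of Adamczyk et
al.~\cite{AAMPZ} needs $\chimax=\Omega(k\log(nk))$, and it calls Theorem~\ref{old-k} as a
subroutine.

\begin{question}\label{q1}
Can the rounding produce a valid coloring directly?
\end{question}

\item \textbf{Two matroids and Rota's Basis Conjecture.} Rota conjectured that $r$
disjoint bases of a rank-$r$ matroid can be repartitioned into $r$ \emph{rainbow} bases,
where a set is rainbow if it meets each given basis at most once. This is a two-matroid
instance with $\chimax=r$. Montgomery and Sauermann~\cite{MS} proved that $(1+o(1))r$
colors suffice for it. The second theorem of Arndt et al.\ makes this algorithmic and
extends it to arbitrary pairs of matroids.

\begin{theorem}[{\cite[Theorem 1.6]{AMPSZ}}]\label{old-2}
There is a constant $C$ with the following property. If $k=2$, $\eps>0$ and
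$\chimax\ge C\eps^{-5}\log n$, then a randomized algorithm finds a
$(1+\eps)\chimax$-coloring with high probability in time
$\operatorname{poly}(n,1/\eps)$.
\end{theorem}

Here the proof combines the concentration theorem for swap rounding~\cite{CVZ} with a
martingale estimate and a union bound over flats.

\begin{question}\label{q2}
Can this theorem be proved without concentration inequalities?
\end{question}
\end{itemize}

\subsection{Our Contributions}

We answer both questions affirmatively. The only results we quote are the textbook
Facts~\ref{edmonds} and~\ref{gls}; everything we need about iterative rounding is proved
here. Our answer to Question~\ref{q1} is the following.

\begin{theorem}\label{new-k}
For $k\ge2$, a deterministic polynomial-time algorithm finds a
$\bigl((k-1)^2+1\bigr)\chimax$-coloring.
\end{theorem}

Since $(k-1)^2+1=k(k-1)-(k-2)$, this contains Theorem~\ref{old-k}. For $k=3$ it attains the
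existential bound $5\chimax$ of~\cite{ABGK}, which Arndt et al.\ proposed to approach
through an open question on graph coloring. Our answer to Question~\ref{q2} also removes
the dependence on $n$.

\begin{theorem}\label{new-2}
For $k=2$, a deterministic polynomial-time algorithm finds a coloring with at most
$\chimax+117\chimax^{2/3}$ colors.
\end{theorem}

To recover Theorem~\ref{old-2}, take $C=2\cdot117^3$ and ignore the trivial case $n=1$. If
$\eps<1$, the hypothesis gives $\chimax\ge(117/\eps)^3$, so
$117\chimax^{2/3}\le\eps\chimax$. If $\eps\ge1$, use Theorem~\ref{new-k}.

\begin{corollary}
The union of $r$ disjoint bases of a rank-$r$ matroid can be partitioned in deterministic
polynomial time into at most $r+117r^{2/3}$ rainbow independent sets.
\end{corollary}

Appendix~\ref{app}, on which nothing else depends, gives a short combinatorial algorithm
that uses $4k\chimax$ colors. For $k\ge5$ this is a second proof of Theorem~\ref{old-k},
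with no linear programming.

\section{Technical Overview}

Both proofs use \emph{iterative refinement}, the method of Linhares et al.~\cite{LOSZ}. One
moves to a vertex of a linear program and splits each matroid along its tight sets into
minors, which we call blocks. Each block then has at most one tight constraint. A vertex
needs at least as many tight constraints as it has fractional coordinates. A counting
argument therefore finds a block so simple that its constraint can be dropped, or
\emph{retired}.

\subsection{Coloring $k$ Matroids: Theorem~\ref{new-k} (see Section~\ref{sec-k})}

Like Arndt et al., we round the uniform fractional assignment of $U$ to $\chimax$ classes
and subdivide each class into a few colors, which we call \emph{shades}. They subdivide
after the rounding has finished, when an element may have conflicts in all $k$ matroids.
We give an element its shade earlier, as soon as $k-1$ of its $k$ blocks have retired. Each
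of these blocks excludes at most $k-1$ shades, so a greedy choice among $(k-1)^2+1$ shades
succeeds. The last block excludes nothing, because a block may retire only if the elements
in it that already have shades form an independent set.

This extra condition does not harm the count of~\cite{LOSZ}. There, each variable $x_e$
divides a charge of $1-x_e$ among its $k$ blocks. A variable that has a shade lies in at
most one unretired block, and can give that block its whole charge.

\subsection{Coloring Two Matroids: Theorem~\ref{new-2} (see Section~\ref{sec-2})}

We keep the outline of Arndt et al.: repeatedly remove $s$ common independent sets so that
$\chimax$ drops by almost $s$. To find such sets, we split $U$ evenly into $s$ parts and
round a uniform fractional point to one common independent set in each part. The
requirement that the remainder be sparse is written directly into the linear program. As
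in the Beck--Fiala theorem~\cite{BF}, its blocks retire once they have few fractional
coordinates.

The obstacle is that two independence constraints can use up nearly all degrees of freedom,
as on a long even cycle whose edges have value $1/2$. (Bansal~\cite{Bansal} discusses this
obstacle and overcomes it for bipartite matchings.) We scale \emph{one} of the two matroid
polytopes by $1-\delta$. The two families of tight constraints then leave a $\delta/4$
fraction of the dimensions free.

\section{Preliminaries and notation}

Write $[s]=\{1,\dots,s\}$ and $x(S)=\sum_{e\in S}x_e$. Let $\one_S$ be the incidence
vector of $S$ and $\one$ the all-ones vector. All numerical data are rational.

\subsubsection*{Matroid preliminaries}

Let $M$ be a matroid on $E$ with rank function $r_M$. Its \emph{nullity} is $|E|-r_M(E)$,
and $\Pc(M)$ is the convex hull of the incidence vectors of its independent sets. The
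contraction $M/S$ has rank function $T\mapsto r_M(T\cup S)-r_M(S)$. An independent set of
the restriction $M|S$ together with an independent set of $M/S$ is independent in $M$.
Hence $\Pc(M|S)\times\Pc(M/S)\subseteq\Pc(M)$. We write $M^{\oplus s}$ for the direct sum
of $s$ copies of $M$, on the ground set $E\times[s]$.

\begin{fact}[Edmonds; see \cite{Edmonds,Schrijver}]\label{edmonds}
We have $\Pc(M)=\{x\ge0: x(S)\le r_M(S)\text{ for all }S\subseteq E\}$. If $M$ is loopless,
then $\chi(M)$ is the least integer $q$ with $\one\in q\Pc(M)$, and it is computable in
polynomial time.
\end{fact}

\begin{fact}[\cite{GLS}]\label{gls}
In deterministic polynomial time, one can minimize a submodular function given by an
oracle. One can likewise find a vertex of a nonempty polytope that is given by a separation
oracle and defined by inequalities of polynomial encoding length.
\end{fact}

\section{$k$-Matroid-Intersection Coloring: Proof of Theorem~\ref{new-k}}\label{sec-k}

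Section~\ref{sec-refine} sets up the refinement procedure of~\cite{LOSZ} in a form that
serves both theorems. Section~\ref{sec-paint} proves Theorem~\ref{new-k}. It uses only the
case $z=x$, $a=1$ of the procedure, and only parts (a)--(c) of Lemma~\ref{refine}.

\subsection{Iterative Refinement}\label{sec-refine}

The input is a point $x\in[0,1]^E$ that satisfies requirements of two kinds. A \emph{group}
is a set $G\subseteq E$ with the requirement $x(G)=1$. A \emph{matroid constraint} has the
form $z\in a\Pc(M)$, where $M$ is a matroid on $E$, $a>0$, and $z$ stands for either $x$ or
$\one-x$.

For each matroid constraint we keep a family of minors of $M$, called \emph{blocks}. We use
the same letter for a block and its ground set. Each block is \emph{live} or
\emph{retired}, and initially the only block is $M$, which is live. A live block $B$ must
satisfy $z|_B\in a\Pc(B)$, and a set $S\subseteq B$ is \emph{tight} if $z(S)=a\,r_B(S)$.
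Throughout, $F=\{e:0<x_e<1\}$ refers to the current point. Each application supplies an
efficiently testable \emph{retirement rule}.

\medskip\noindent\textbf{Algorithm} \Refine
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item Let $Q$ consist of the points of $[0,1]^E$ that agree with $x$ outside $F$ and meet
the requirements of all groups and live blocks. Replace $x$ by a vertex of $Q$.
\item Delete from each live block its elements with $z_e=0$, and discard empty blocks.
While a live block $B$ has a tight set $S$ with $\emptyset\ne S\subsetneq B$, replace $B$
by the live blocks $B|S$ and $B/S$.
\item If the rule allows some live block to retire, retire one such block and go to step~1.
Otherwise stop.
\end{enumerate}

\begin{lemma}\label{refine}
\Refine{} runs in polynomial time, and the following hold whenever it reaches step~3.
\begin{enumerate}[(a),topsep=2pt,itemsep=1pt]
\item The blocks of a constraint $z\in a\Pc(M)$ are loopless and disjoint, and they cover
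the support of $z$. Any union of independent sets, one from each block, is independent
in $M$.
\item If a live block has at least two elements, then $0<z_e<a$ for each of them.
\item The incidence vectors of the groups and of the tight live blocks, restricted to $F$,
span $\R^F$.
\item If each retired block of a constraint $z\in a\Pc(M)$ had at most $L$ elements in $F$
when it retired, then $z\in(a+L)\Pc(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting $B$ along a tight set $S$ keeps $x$ feasible, since for $T\subseteq B\setminus S$
we have $z(T)=z(T\cup S)-a\,r_B(S)\le a\,r_{B/S}(T)$.

Integral coordinates never change, so deleted elements stay outside the support of $z$.
After step~2, every element of a live block $B$ satisfies $0<z_e\le a\,r_B(\{e\})$ and so is
not a loop. The rest of (a) is preserved by each deletion and each split. Part (b) holds
because $\{e\}$ is not tight.

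For (c), form $Q$ anew from the current point and blocks. It contains $x$ and lies inside
the polytope of step~1, so $x$ is one of its vertices. The only defining constraints that
involve $F$ and hold with equality at $x$ are the group equations and the equations
$z(B)=a\,r_B(B)$ of tight live blocks. This gives (c).

For (d), after a block $B$ retires, at most $L$ of its coordinates change, each by at
most~$1$. The polytope $\Pc(B)$ is convex and down-closed, and it contains the unit vectors
since $B$ is loopless. So $z|_B\in(a+L)\Pc(B)$ for every block, and (a) gives
$z\in(a+L)\Pc(M)$.

Each constraint has at most $|E|$ blocks, which bounds the number of rounds and the number
of splits in a round. Separation over $Q$ reduces to minimizing the submodular functions
$a\,r_B(S)-z(S)$. To find a proper nonempty tight set, minimize the same function subject
to $e\in S$ and $f\notin S$, for all distinct $e,f\in B$. Fact~\ref{gls} now gives the
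running time.
\end{proof}

\subsection{Coloring During the Rounding}\label{sec-paint}

Let $q=\chimax$ and $E=U\times[q]$. Take the groups $\{u\}\times[q]$ for $u\in U$, and the
constraints $x\in\Pc(M_i^{\oplus q})$ for $i\in[k]$. By Fact~\ref{edmonds}, the point
$x=\one/q$ is feasible. We run \Refine{} from this point, and as it runs we \emph{paint}
elements of $E$ with $(k-1)^2+1$ shades.

\begin{description}[topsep=4pt,itemsep=2pt]
\item[Retirement rule.] A block may retire if its nullity is at most $k-1$ and its painted
elements form an independent set in it.
\item[Painting rule.] After each retirement, take in turn the unpainted elements that now
lie in $k-1$ retired blocks. Give each one any shade that preserves the following
invariant.
\end{description}
\begin{equation}\label{inv}
\text{In every retired block, the elements of each shade form an independent set.}
\tag{$*$}
\end{equation}

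Retiring a block preserves \eqref{inv}, by the retirement rule. Two lemmas show that
neither rule gets stuck.

\begin{lemma}\label{shade}
The painting rule always has a shade available.
\end{lemma}

\begin{lemma}\label{count}
When \Refine{} stops, no block is live.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{new-k}]
When \Refine{} stops, choose for each $u\in U$ a pair $(u,c)$ with $x_{(u,c)}>0$. By
Lemmas~\ref{refine}(a) and~\ref{count}, this pair lies in $k$ retired blocks, so it has a
shade $\sigma$. Give $u$ the color $(c,\sigma)$. By \eqref{inv} and Lemma~\ref{refine}(a),
the chosen pairs of any one shade are independent in every $M_i^{\oplus q}$. Hence each
color class is independent in every $M_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shade}]
Let $e$ be the element to be painted, and let $B$ be one of its $k-1$ retired blocks. As
$e$ is not a loop, $B$ excludes a shade exactly when the elements of $B$ with that shade
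are dependent in $B/e$. These sets are disjoint, and a basis of $B/e$ omits an element from
each of them. The nullity of $B/e$ equals that of $B$, so $B$ excludes at most $k-1$
shades. In total, at most $(k-1)^2$ shades are excluded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
Suppose that $b\ge1$ live blocks remain. A one-element block may always retire, so by
Lemma~\ref{refine}(b) every live block is contained in $F$. Put $w_e=1$ if $e$ is painted
and $w_e=1/k$ otherwise. Let $d_e$ be the number of live blocks containing $e$. Then
$d_e\le k$ always, and $d_e\le1$ if $e$ is painted, so $d_ew_e\le1$.

We claim that every live block $B$ satisfies
\begin{equation}\label{charge}
\sum_{e\in B}w_e(1-x_e)\ge1,\quad\text{with equality only if $w$ is constant on $B$.}
\end{equation}
Indeed, $\sum_{e\in S}(1-x_e)\ge|S|-r_B(S)$ for all $S\subseteq B$. If $B$ has nullity at
least $k$, take $S=B$; equality in \eqref{charge} then requires that no element of $B$ be
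painted. Otherwise, since $B$ cannot retire, its painted elements form a dependent set $S$.
These alone contribute at least $1$, and equality requires $S=B$.

A group that meets $F$ has no coordinate equal to $1$, so its whole mass lies in $F$. Thus
exactly $x(F)$ groups meet $F$. By Lemma~\ref{refine}(c) and \eqref{charge},
\[
|F|\ \le\ x(F)+b\ \le\ x(F)+\sum_{e\in F}d_ew_e(1-x_e)\ \le\ |F|.
\]
So all three inequalities are equalities. By the first, the vectors $\one_{G\cap F}$ of the
groups meeting $F$ and the vectors $\one_B$ of the live blocks together form a basis of
$\R^F$. By the second, $w$ has a constant value $w_B$ on each live block. By the third,
$d_ew_e=1$ for all $e\in F$. But then
\[
\sum_{B\text{ live}}w_B\one_B=\one_F=\sum_G\one_{G\cap F}
\]
is a linear dependence among the basis vectors, a contradiction.
\end{proof}

\section{Two-Matroid-Intersection Coloring: Proof of Theorem~\ref{new-2}}\label{sec-2}

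Section~\ref{sec-tools} derives two rounding lemmas from \Refine. We state the algorithm in
Section~\ref{sec-alg} and count its colors in Section~\ref{sec-analysis}.

\subsection{Two Rounding Lemmas}\label{sec-tools}

The first lemma splits the instance evenly. It is a routine combination of the ideas
of~\cite{BF} and~\cite{LOSZ}.

\begin{lemma}\label{split}
Let $q=\chimax$ and $s\in[q]$. One can efficiently partition $U$ into sets $U_1,\dots,U_s$
with $\one_{U_c}\in(q/s+4)\Pc(M_i)$ for all $c\in[s]$ and $i\in[2]$.
\end{lemma}

\begin{proof}
Run \Refine{} on $U\times[s]$ from $x=\one/s$, with groups $\{u\}\times[s]$ and constraints
$x\in(q/s)\Pc(M_i^{\oplus s})$ for $i\in[2]$. A block may retire if it has at most four
elements in $F$. At the end, each live block has at least five elements in $F$, and each
group meeting $F$ has at least two. Lemma~\ref{refine}(c) gives $|F|\le2|F|/5+|F|/2$, so
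$F=\emptyset$. Put $U_c=\{u:x_{(u,c)}=1\}$ and apply Lemma~\ref{refine}(d).
\end{proof}

The second lemma takes the place of swap rounding.

\begin{lemma}\label{round}
Let $A_1,A_2,M_1,M_2$ be matroids on $U$, let $0<\delta<1$, and let $a>0$. Given a point
$x$ with
\[
x\in\Pc(A_1),\qquad x\in(1-\delta)\Pc(A_2),\qquad \one-x\in a\Pc(M_i)\quad(i=1,2),
\]
one can efficiently find a common independent set $I$ of $A_1$ and $A_2$ such that
$\one_{U\setminus I}\in(a+8/\delta)\Pc(M_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Run \Refine{} with these four constraints and no groups. A block of $A_1$ or $A_2$ may
retire if it has one element. A block of $M_1$ or $M_2$ may retire if it has at most
$8/\delta$ elements in $F$.

Consider the final state, and let $h_i$ be the number of tight live blocks of $A_i$. Every
live block of $A_1$ or $A_2$ has at least two elements, so it lies in $F$ by
Lemma~\ref{refine}(b). If such a block $B$ is tight, the same lemma shows that
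$1\le r_B(B)\le|B|-1$. A tight live block of $A_1$ therefore has $x(B)\ge1$, while a tight
live block of $A_2$ has
\[
|B|-x(B)=|B|-r_B(B)+\delta\,r_B(B)\ge1+\delta.
\]
Summing over blocks gives $h_1\le x(F)$ and $(1+\delta)h_2\le|F|-x(F)$. Also
$\delta h_1\le\delta|F|/2$. Adding these three inequalities, we obtain
\[
h_1+h_2\le\frac{1+\delta/2}{1+\delta}\,|F|\le\Bigl(1-\frac\delta4\Bigr)|F|.
\]
If $F\ne\emptyset$, then $M_1$ and $M_2$ together have fewer than
$2|F|/(8/\delta)=\delta|F|/4$ live blocks. There are then fewer than $|F|$ tight live
blocks in all, contrary to Lemma~\ref{refine}(c).

Hence $F=\emptyset$ and $x=\one_I$ for some set $I$. All blocks of $A_1$ and $A_2$ are now
singletons, so $I$ is independent in both by Lemma~\ref{refine}(a). The bound on
$U\setminus I$ is Lemma~\ref{refine}(d).
\end{proof}

\subsection{Algorithm}\label{sec-alg}

Below, $U$ is the set of elements not yet colored, $M_1$ and $M_2$ are restricted to $U$,
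and $q$ is the current value of $\chimax$. While $q\ge26^3$, perform the following round.

\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item Set $t=\lfloor q^{1/3}\rfloor$, $s=t^2$, $\delta=1/t$ and $m=q/s+4$.
\item Compute $U_1,\dots,U_s$ by Lemma~\ref{split}, and let $A_i=\bigoplus_{c}M_i|U_c$ for
$i=1,2$.
\item Compute $I$ by Lemma~\ref{round}, with $x=\frac{1-\delta}{m}\one$ and
$a=q\bigl(1-\frac{1-\delta}{m}\bigr)$.
\item Use $I\cap U_1,\dots,I\cap U_s$ as $s$ new color classes, and remove $I$ from $U$.
\end{enumerate}
Once $q<26^3$, color the remaining elements with $2q$ colors by Theorem~\ref{new-k}.

\subsection{Analysis (Proof of Theorem~\ref{new-2})}\label{sec-analysis}

\begin{lemma}\label{drop}
Each round is well defined, produces $t^2$ common independent sets of $M_1$ and $M_2$, and
lowers $q$ by at least $t^2-13t$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{new-2}]
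Let $q_0$ and $q_1$ be the initial and final values of $q$. Every round has $t\ge26$, so it
lowers $q$ by at least $t^2/2$. A given $t$ is used only while $t^3\le q\le t^3+3t^2+3t$,
hence in at most $\lfloor7+6/t\rfloor=7$ rounds. In each round, the number of new colors
exceeds the drop in $q$ by at most $13t$. The total number of colors is therefore at most
\[
(q_0-q_1)+\sum_{1\le t\le q_0^{1/3}}7\cdot13t+2q_1\ \le\ q_0+91q_0^{2/3}+q_1.
\]
Since $q_1\le\min\{q_0,26^3\}$, we have $q_1\le26q_0^{2/3}$, which gives the stated bound.
There are at most $n$ rounds, and each takes polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{drop}]
Lemma~\ref{split} gives $\one/m\in\Pc(A_i)$, and Fact~\ref{edmonds} gives
$\one\in q\Pc(M_i)$. So $x$ and $a$ satisfy the hypotheses of Lemma~\ref{round}. As $I$ is
independent in $A_i$, each $I\cap U_c$ is independent in $M_i$.

From $q/s\ge t$ we get $m\le(1+4/t)\,q/s$, and hence
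\[
q-a=\frac{(1-\delta)q}{m}\ge t^2\cdot\frac{1-1/t}{1+4/t}\ge t^2-5t.
\]
Thus $a+8/\delta$ is at most the integer $q-t^2+13t$. By Fact~\ref{edmonds}, this integer
bounds the chromatic numbers of both matroids on $U\setminus I$.
\end{proof}

\appendix

\section{A Combinatorial Algorithm with $4k\chimax$ Colors}\label{app}

The algorithm below borrows its exchange rule from streaming and online selection, where a
newcomer is accepted if it outweighs what it evicts by a constant
factor~\cite{FKMSZ,Ashwinkumar}. Its prices are span thresholds kept separately in each
matroid, as in~\cite{GJS}. In those works the weights are part of the input. Here the
algorithm chooses them, and evicted elements try again.

\begin{theorem}
A coloring with $N=4\sum_{i}\chi(M_i)$ colors can be found in deterministic polynomial
time.
\end{theorem}

\begin{proof}
A \emph{bid} by an element $u$ is a new parallel copy of $u$, with a color and a positive
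integer weight. For $i\in[k]$ and $c\in[N]$ we keep an $M_i$-independent set $H_{i,c}$ of
bids of color $c$, initially empty. A bid of color $c$ is \emph{winning} if it lies in
$H_{i,c}$ for every $i$. The \emph{price} $p_{i,c}(u)$ is the largest $\theta$ such that the
bids in $H_{i,c}$ of weight at least $\theta$ span $u$ in $M_i$. It is $0$ if $H_{i,c}$
does not span $u$.

While some $u$ has no winning bid, choose $c$ minimizing $P=\sum_ip_{i,c}(u)$, and let $u$
make a bid of color $c$ and weight $2P+1$. Add it to $H_{i,c}$ for every $i$. If this closes
a circuit in $H_{i,c}$, remove from $H_{i,c}$ a lightest bid of that circuit; its weight is
$p_{i,c}(u)$. The removed bid is spanned by remaining bids that are at least as heavy, so
prices never fall. Removed bids never return, so each element has at most one winning bid.
When the process stops, the winning bids define an $N$-coloring.

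Let $T$ be the total weight of all bids made so far, and $W$ the total weight of the
winning bids. A step raises $T$ by $2P+1$ and raises $W$ by at least $P+1$. After $j$ steps
we therefore have $2W-T\ge j$.

On the other hand, any $\ell$ bids span at most $\chi(M_i)\ell$ elements of $U$ in $M_i$.
Summing over the thresholds $\theta=1,2,\dots$ shows that $\sum_up_{i,c}(u)$ is at most
$\chi(M_i)$ times the weight of $H_{i,c}$. Hence $\sum_{u,i,c}p_{i,c}(u)\le NT/4$. Each bid
went to a cheapest color and prices never fall, so a winning bid by $u$ has weight at most
$1+\frac2N\sum_{i,c}p_{i,c}(u)$. It follows that $W\le n+T/2$, and so $j\le2n$.

A step multiplies the largest weight by at most $2k+1$, so all weights have polynomially
many bits.
\end{proof}

\end{document}
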